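\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\OT}{\mathcal O_T}
\newcommand{\OTb}{\overline{\mathcal O}_T}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A short proof of the effective hyperelliptic\\ Shafarevich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von K\"anel showed that a hyperelliptic curve of genus $g\geq1$ over a number field $K$, with good reduction outside a finite set $S$, admits an integral Weierstrass model whose height is bounded effectively in terms of $K$, $S$ and $g$. We reprove this theorem without the reduction theory of binary forms. The unit equation provides a small equation for the curve over an extension of $K$, and a single trace brings it down to $K$. The same argument treats curves with and without a rational Weierstrass point, and in the second case it improves the original bound.
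\end{abstract}

\section{Introduction}

Fix a number field $K$ with ring of integers $\OK$, a finite set $S$ of places of $K$ and an integer $g\geq 1$. By the main theorem of von K\"anel \cite{vK}, every hyperelliptic curve $C$ over $K$ of genus $g$ with good reduction outside $S$ has an equation
\[
Y^2=f(X),\qquad f\in\OK[X],
\]
in which the height of $f$ is bounded effectively in terms of $K$, $S$ and $g$. The purpose of this article is to give a short proof of that theorem, including its explicit bounds and its control of the discriminant.

Finiteness without a bound is due to Par\v{s}in \cite{Pa} for $g=2$ and to Oort \cite{Oo} for hyperelliptic curves of higher genus. They observed that the cross ratios of the branch points solve a unit equation. De Jong and R\'emond \cite{dJR} made this argument effective by means of the bounds of Gy\H{o}ry and Yu \cite{GY}. It produces a small equation only over an extension of $K$, and whether one can get from there to a small equation over $K$ is left open in \cite[Section 3]{vK}. Von K\"anel instead gives two separate arguments. If $C$ has a rational Weierstrass point, he combines Lockhart's models \cite{Lo} with Gy\H{o}ry's method for monic polynomials. If it has none, he combines Liu's models \cite{Li96} with the effective reduction theory of binary forms of Evertse and Gy\H{o}ry \cite{EG91}. For sharper versions of that theory and its applications, see \cite{EG17}.

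We show that the descent to $K$ can be carried out directly. Write $C$ as $Y^2=F(X,Z)$, where $F$ is a binary form of unit discriminant, and choose a matrix $M$ over an extension $L$ of $K$ such that
\[
G=F\circ M=XZ(X-Z)\prod_i(X-\xi_iZ).
\]
The $\xi_i$ solve a unit equation, so $G$ has small height. We know nothing about the height of $M$. However, for each conjugate $\tau M$ the matrix $M^{-1}\tau M$ is small, because it carries the small form $G$ to the small form $\tau G$. Now take a small integer $\omega$ of $L$ and put
\begin{equation}\label{eq:idea}
P=\Tr_{L/K}(\omega M)=MB,\qquad B=\sum_\tau \tau(\omega)\,M^{-1}\tau M .
\end{equation}
The form $F\circ P=G\circ B$ is defined over $K$, as one sees on the left, and it is small, as one sees on the right. For a suitable $\omega$ the matrix $P$ is invertible, and then $Y^2=F\circ P$ is a small equation for $C$. The rest of the proof keeps track of the constants and of the primes which divide the discriminant.

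The sum \eqref{eq:idea} is the Poincar\'e series from the classical proof of Hilbert's Theorem 90 for matrices \cite[Chapter X, Proposition 3]{Se}. Lombardo and Lorenzo Garc\'ia \cite{LL} used this series to compute equations of twists of hyperelliptic curves. What we add is that it gives height bounds which replace the reduction theory. The only deep result we need is the bound of \cite{GY} for the equation $x+y=1$, which \cite{vK} uses as well. We use no theorem on polynomials or forms of given discriminant, and we do not have to reduce the discriminant of $F$ beforehand.

Section \ref{sec:prelim} fixes the terminology and Section \ref{sec:results} contains the statement. In Section \ref{sec:models} we obtain $F$ by standard arguments. Section \ref{sec:forms} carries out the descent, and in Section \ref{sec:proof} we deduce the theorem.

We use the following conventions. We write $\Gamma=\mathrm{Gal}(\bar K/K)$, and $D_E$ for the absolute value of the discriminant of a number field $E$. For a finite set $V$ of places, $N_V$ is the product of the norms $N(v)$ of its finite places. Empty products and maxima are $1$. The height of a family of elements $a_1,\dots,a_r\in E$ is
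\[
h(a_1,\dots,a_r)=\frac1{[E:\QQ]}\sum_w\log\max(1,\|a_1\|_w,\dots,\|a_r\|_w),
\]
where $\|\cdot\|_w$ runs through the normalized absolute values of $E$. The height of a matrix or polynomial is that of the family of its entries or coefficients. This affine height is at least the projective one, so our bounds hold for both. We shall freely use the Galois invariance of $h$, the equality $h(a^j)=|j|h(a)$ and, for $2\times2$ matrices, the inequalities
\begin{gather*}
h(aA)\leq h(a)+h(A),\qquad h(AB)\leq h(A)+h(B)+\log 2,\\
h(\det A)\leq 2h(A)+\log2,\qquad h(A_1+\dots+A_r)\leq \textstyle\sum_i h(A_i)+\log r .
\end{gather*}

\section{Geometric preliminaries}\label{sec:prelim}

Our terminology is that of \cite{vK}. A smooth, projective, geometrically connected curve $C$ over $K$ of genus $g\geq1$ is hyperelliptic if it admits a morphism $\varphi:C\to\PP^1_K$ of degree two. Let $\iota$ be the involution belonging to $\varphi$. For $g\geq2$, the $K$-rational Weierstrass points are the points of $C(K)$ fixed by $\iota$. For $g=1$, they are all the points of $C(K)$. If there is such a point $Q$, we always choose $\varphi$ with $\varphi^*(\infty)=2Q$; for $g=1$ this is possible by Riemann--Roch.

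We write $[\ell,\ell']$ for the determinant of two linear forms in $X,Z$, or of two vectors. A binary form $F=\ell_1\cdots\ell_n$ has discriminant $\Delta(F)=\prod_{i<j}[\ell_i,\ell_j]^2$. For $A=\left(\begin{smallmatrix}a&b\\a'&b'\end{smallmatrix}\right)$ we put $F\circ A=F(aX+bZ,a'X+b'Z)$. Then $F\circ(AB)=(F\circ A)\circ B$ and
\begin{equation}\label{eq:disc}
\Delta(u\,F\circ A)=u^{2n-2}(\det A)^{n(n-1)}\Delta(F).
\end{equation}

Let $F\in K[X,Z]$ have degree $2g+2$ and nonzero discriminant, and put $f(X)=F(X,1)$. We say that $F$ \emph{defines} $C$ if the function field of $C$ is given over $K$ by $Y^2=f(X)$. Since the degree of $F$ is even, $u^2F\circ A$ then also defines $C$, for all $u\in K^\times$ and $A\in\GL(K)$. If $f\in\OK[X]$, then the normalization in $K(C)$ of the projective $X$-line over $\OK$ is the Weierstrass model $\mathcal W(f)$ of $C$ over $\OK$. Its height is $h(f)$ and its discriminant is $\Delta=2^{4g}\Delta(F)$. If $f$ has degree $2g+1$ and leading coefficient $a_0$, then $\Delta(F)=a_0^2\Delta(f)$.

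\section{Statement of the results}\label{sec:results}

Put $d=[K:\QQ]$. Let $s$ be the number of finite places in $S$, let $p$ be their largest residue characteristic and let $h_S$ be the class number of the ring $\mathcal O_S$ of $S$-integers. As in \cite{vK} we set
\[
\lambda_S=\log_2h_S,\qquad \sigma=s+\lambda_S+1,\qquad \nu=6(2g+1)(2g)(2g-1)d^2 .
\]
For a finite set $T$ of places of $K$, let $t$ be the number of its finite places. We call $T\supseteq S$ \emph{admissible} if $\OT$ is a principal ideal domain in which $2$ and the residue characteristics of the finite places of $T$ are invertible, and if
\begin{equation}\label{eq:adm}
t\leq d\sigma,\qquad N_T\leq(2N_SD_K^{\lambda_S/2})^d .
\end{equation}
Finally, we put
\[
\Omega(x)=(x\sigma)^{4x\sigma}N_S^{x/2}D_K^{x(\lambda_S+1)/4}.
\]

\begin{maintheorem}
Admissible sets exist. Let $T$ be one of them. Then every hyperelliptic curve $C$ over $K$ of genus $g$ with good reduction outside $S$ has a Weierstrass model $\mathcal W(f)$ over $\OK$, of discriminant $\Delta\in\OT^\times$, with the following properties.
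\begin{itemize}
\item[(i)] If $C$ has a $K$-rational Weierstrass point, then $f$ is monic and separable of degree $2g+1$, and $h(f)\leq\Omega(\nu)$.
\item[(ii)] Otherwise $f$ is separable of degree $2g+2$, and $h(f)\leq\Omega((2g+2)\nu)$.
\end{itemize}
\end{maintheorem}

This contains the Theorem of \cite{vK}, together with the supplement on the choice of $T$ which follows it there. Indeed, the bound in part (i) of that theorem is $\Omega(\nu)$ with the exponent $5\nu\sigma$ in place of $4\nu\sigma$. For part (ii), the inequalities $2g+2\leq\nu$ and $N_S\leq p^{ds}\leq p^{\nu\sigma}$ give
\[
\Omega((2g+2)\nu)\leq(\nu\sigma)^{8\nu^2\sigma}p^{\nu^3\sigma}D_K^{\nu^2\sigma}
\leq(\nu\sigma)^{(2\nu)^3\sigma^4}p^{(3\nu)^3\sigma^4}D_K^{(3\nu)^3\sigma^4}.
\]
The right-hand side is the bound of \cite{vK} with its absolute constant $c$ equal to $1$. As in \cite{vK}, the effective Shafarevich conjecture for hyperelliptic curves follows, since the polynomials over $K$ of bounded degree and height can be listed.

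\section{Weierstrass models with unit discriminant}\label{sec:models}

Both lemmas of this section are known; compare \cite[Lemma 4.1]{vK} and \cite[Proposition 2]{Li96}. We include their proofs.

\begin{lemma}\label{lem:T}
There is an admissible set $T$.
\end{lemma}

\begin{proof}
By Minkowski's bound, the primes of norm at most $D_K^{1/2}$ generate the class group of $\mathcal O_S$. A minimal generating subset has at most $\lambda_S$ members, because each member at least doubles the subgroup generated by the previous ones. Take the rational primes lying below these members or below $S$, together with $2$. There are at most $\sigma$ of them, and their product is at most $2N_SD_K^{\lambda_S/2}$. We obtain $T$ by adding to $S$ all places above them.
\end{proof}

\begin{lemma}\label{lem:model}
Let $T$ and $C$ be as in the theorem. Then $C$ is defined by a form $F\in\OT[X,Z]$ with $\Delta(F)\in\OT^\times$. If $C$ has a $K$-rational Weierstrass point, then we may assume that $Z$ divides $F$.
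\end{lemma}

\begin{proof}
The minimal regular model $\mathcal C$ of $C$ over $\OT$ is smooth, and $\iota$ extends to it \cite[Propositions 10.1.21 and 9.3.13]{Li02}. As $2$ is invertible, the formation of $\mathcal Q=\mathcal C/\iota$ commutes with base change. Hence $\mathcal Q$ is a smooth projective curve over $\OT$ with generic fiber $\PP^1_K$. The point $\infty$ extends to a section, so $\mathcal Q$ is the projective bundle of a projective module of rank two. Since $\OT$ is a principal ideal domain, we may identify $\mathcal Q$ with $\PP^1_{\OT}$ in such a way that this section is $Z=0$.

The finite morphism $\pi:\mathcal C\to\mathcal Q$ of regular surfaces is flat. Under $\iota$ the sheaf $\pi_*\mathcal O_{\mathcal C}$ therefore splits as $\mathcal O\oplus\mathcal L$ with $\mathcal L$ invertible, and $\mathcal L\cong\mathcal O(-j)$ because $\mathrm{Pic}(\OT)=0$. The multiplication $\mathcal L^{\otimes2}\to\mathcal O$ is a form $F$ of degree $2j$, and $\mathcal C$ is the double cover $Y^2=F$. Each geometric fiber of $\mathcal C$ is smooth, so $F$ has $2j$ distinct zeros on each geometric fiber of $\mathcal Q$. This means that $\Delta(F)\in\OT^\times$. The zeros of $F$ are the branch points of $\varphi$, which gives $2j=2g+2$ and the last assertion.
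\end{proof}

\section{Binary forms with unit discriminant}\label{sec:forms}

In this section $T$ is any finite set of places of $K$ such that $t\geq1$ and $\OT$ is a principal ideal domain. We denote by $\OTb$ the integral closure of $\OT$ in $\bar K$.

We first state the estimates which we take from the literature. Here $E$ is a number field of degree $l$, class number $h_E$ and regulator $R_E$. Further, $W$ is a finite set of places of $E$ containing the infinite ones, $R_W$ is the $W$-regulator and $\log^*x=\max(1,\log x)$.

\begin{itemize}
\item[(a)] There is a $\QQ$-basis of $E$ consisting of algebraic integers all of whose conjugates have absolute value at most $D_E^{1/2}$. Indeed, the successive minima of $\mathcal O_E$ for the maximum norm are at least $1$, and by Minkowski's second theorem their product is at most $D_E^{1/2}$.

\item[(b)] If $E/K$ has degree at most $e$, and if $V$ is a finite set of finite places of $K$ containing those which ramify in $E$, then $D_E\leq(D_KN_Ve^{d|V|})^e$. This follows on taking norms in the bound $e_w-1+\mathrm{ord}_w(e_w)$ for the exponent of the different at a place $w$ of ramification index $e_w$ \cite[Chapter III, \S6]{Se}.

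\item[(c)] Both $h_E$ and $h_ER_E$ are at most $D_E^{1/2}(l-1+\frac12\log D_E)^{l-1}/(l-1)!$, and hence at most $6^lD_E$ \cite[Theorem 6.5]{Le}. Moreover $R_W\leq h_ER_E\prod\log N(w)$, where $w$ runs through the finite places of $W$ \cite[Lemma 3]{BG}.

\item[(d)] For each nonzero $a\in\OT$ there is $\epsilon\in\OT^\times$ such that
\[
h(\epsilon a)\leq\tfrac1d\log|\OT/a\OT|+\gamma,\qquad \gamma=(9d)^{d+2}D_KN_T .
\]
This consequence of Dirichlet's unit theorem is \cite[Lemma 3]{GY}. The additive term given there is at most $80d^{d+2}R_K+h_K\log N_T$, which is at most $\gamma$ by (c).

\item[(e)] (Gy\H{o}ry--Yu) If $\xi$ and $1-\xi$ are $W$-units of $E$, and $P_W$ is the largest norm of a finite place of $W$, then
\[
h(\xi)\leq(16l|W|)^{2(|W|+3)}P_WR_W(1+\log^*R_W).
\]
This follows from \cite[Theorem 1]{GY}, with the constant as in \cite[Theorem A]{Gy}.
\end{itemize}

The next lemma is the key step. It is Hilbert's Theorem 90 with heights.

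\begin{lemma}\label{lem:descent}
Let $M\in\GL(\OTb)$, let $L$ be the field generated over $K$ by its entries and put $e=[L:K]$. Suppose that $\beta\geq\max(\gamma,\log D_L)$ and that $h(M^{-1}\tau M)\leq\beta$ for all $\tau\in\Gamma$. Then there is $U\in\GL(\OT)$, upper triangular if $M$ is, with
\[
h(M^{-1}U)\leq16de\beta .
\]
\end{lemma}

\begin{proof}
From the $\QQ$-basis of $L$ given by (a) we select a $K$-basis $\omega_1,\dots,\omega_e$, and we put $P_j=\Tr_{L/K}(\omega_jM)$. If $(\omega_j^*)$ is the dual basis for the trace form, then $M=\sum\omega_j^*P_j$. So the quadratic form $\det(\sum x_jP_j)$ is not zero, and therefore some $P_i$ or some $P_i+P_j$ has nonzero determinant. We call this matrix $P$. It has entries in $\OT$, and $P=MB$ as in \eqref{eq:idea}, where $\omega$ is $\omega_i$ or $\omega_i+\omega_j$ and $\tau$ runs through the $K$-embeddings of $L$ into $\bar K$. Since $h(\omega)\leq\log(2D_L^{1/2})$, we get
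\[
h(B)\leq e(h(\omega)+\beta)+\log e\leq2e\beta .
\]

It remains to pass from $P$ to a matrix which is invertible over $\OT$. Put $q=|\OT/(\det P)\OT|$. As $\det M$ is a unit of $\OTb$, the numbers $\det P$ and $\det B$ have the same valuation at every finite place not above $T$. Hence
\[
\log q\leq d\,h(1/\det B)\leq5de\beta .
\]
Row reduction over the principal ideal domain $\OT$ gives
\[
P=UH,\qquad U\in\GL(\OT),\qquad H=\begin{pmatrix}a&b\\0&c\end{pmatrix},
\]
and we are free to apply further invertible row operations to $H$. On multiplying the rows by units, we may assume by (d) that $h(a)+h(c)\leq\frac1d\log q+2\gamma\leq7e\beta$. Next we may change $b$ modulo $c\OT$, an ideal which contains $q$. Since $\OK\to\OT/q\OT$ is surjective, we can thus arrange that $b$ lies in $\OK$ and has coordinates in $[0,q)$ with respect to the basis (a) of $K$. Then $h(b)\leq\log(qdD_K^{1/2})\leq6de\beta$. The entries of $H^{-1}$ are $1/a$, $-b/(ac)$, $0$ and $1/c$, so that
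\[
h(H^{-1})\leq h(a)+h(b)+h(c)\leq13de\beta .
\]
The bound now follows from $M^{-1}U=BH^{-1}$. If $M$ is upper triangular, then so are $P$ and $U=PH^{-1}$.
\end{proof}

For the rest of this section, $F\in\OT[X,Z]$ is a form of degree $n\geq4$ with $\Delta(F)\in\OT^\times$. We put
\begin{equation}\label{eq:m}
m=\begin{cases}(n-1)(n-2)(n-3)&\text{if }Z\mid F,\\ n(n-1)(n-2)(n-3)&\text{otherwise.}\end{cases}
\end{equation}
The following lemma is the cross ratio argument of Par\v{s}in and Oort; the use of the determinants $[\ell_i,\ell_j]$ as units goes back to Birch and Merriman \cite{BM}. We scale $M$ so that no constant factor remains in front of $G$. This will let the descent recover $C$ itself, and not merely a quadratic twist of it.

\begin{lemma}\label{lem:normal}
There is $M\in\GL(\OTb)$, upper triangular if $Z\mid F$, such that
\[
G:=F\circ M=Z\prod_{i=2}^n(X-\xi_iZ),\qquad\xi_2=0,\quad\xi_3=1,
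\]
and such that the following holds.
\begin{itemize}
\item[(i)] For $i\geq4$, both $\xi_i$ and $1-\xi_i$ are units of $\OTb$. The extension $K(\xi_i)/K$ has degree at most $m$ and is unramified at the finite places outside $T$.
\item[(ii)] The extension $L/K$ generated by the entries of $M$ has degree at most $n^4$ and is unramified at the finite places outside $T$ which do not divide $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Finitely generated ideals of $\OTb$ are principal. By Gauss's lemma we can therefore write $F=\ell_1\cdots\ell_n$ with linear forms $\ell_i$ over $\OTb$. Let $\alpha_i\in\PP^1(\bar K)$ be the zero of $\ell_i$, numbered so that $\alpha_1=\infty$ if $Z\mid F$. For $i\neq j$ the determinant $[\ell_i,\ell_j]$ divides $\Delta(F)$ and so is a unit. Hence there are unit multiples $z$ of $\ell_1$ and $x$ of $\ell_2$ with $\ell_3=x-z$. For the same reason each $\ell_i$ with $i\geq2$ is a unit multiple of some $x-\xi_iz$, and the differences $\xi_i-\xi_j$ with $i\neq j$ are units. Thus $F=uG(x,z)$ for a unit $u$, and on multiplying $x$ and $z$ by an $n$-th root of $u$ we achieve $u=1$. Let $M$ be the inverse of the matrix of $(X,Z)\mapsto(x,z)$. Then $F\circ M=G$, and $M$ maps $\infty,\xi_2,\dots,\xi_n$ to $\alpha_1,\alpha_2,\dots,\alpha_n$. In particular $M$ is upper triangular if $\alpha_1=\infty$.

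Suppose that $\tau\in\Gamma$ fixes $\alpha_1,\alpha_2,\alpha_3$. Then $\tau M$ and $M$ agree on $\infty,0,1$, so $\tau M=\zeta M$ for a scalar $\zeta$. It follows that $\tau G=\zeta^nG$, and the coefficient of $X^{n-1}Z$ shows that $\zeta^n=1$. If $\tau$ also fixes $\alpha_i$, then it fixes $\xi_i=M^{-1}\alpha_i$. Since $\Gamma$ permutes the $\alpha_j$, and fixes $\alpha_1$ when $Z\mid F$, this proves both degree bounds.

Finally, let $\tau$ lie in the inertia group of a maximal ideal $\mathfrak P$ of $\OTb$. The $\alpha_j$ are distinct modulo $\mathfrak P$, so $\tau$ fixes each of them and hence each $\xi_i$. Moreover $\zeta M=\tau M\equiv M$ gives $\zeta\equiv1\pmod{\mathfrak P}$, and this forces $\zeta=1$ if $n\notin\mathfrak P$.
\end{proof}

We now combine the two lemmas.

\begin{proposition}\label{prop:forms}
Put $k=6mdt$ and $\mu=k^{2k}N_T^{3m}D_K^{4m/3}$. There is $U\in\GL(\OT)$, upper triangular if $Z\mid F$, such that $h(F\circ U)\leq161dn^5\mu$.
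\end{proposition}

\begin{proof}
Let $M$, $G$ and $L$ be as in Lemma \ref{lem:normal}. Note that $k\geq36dt$ and $k\geq6dn$.

\medskip\noindent\emph{Step 1: the numbers $h(\xi_i)$, $\log D_L$ and $\gamma$ are at most $\mu$.}
Let $i\geq4$, let $E=K(\xi_i)$ and let $W$ consist of the infinite places of $E$ and those above $T$. Then $l\leq k/6$, $|W|\leq m(t+d)\leq k/3$ and $P_W\leq N_W\leq N_T^m$. From (b), (c) and $\log x\leq x^{1/2}$ we obtain
\[
R_W\leq6^l(D_KN_Tm^{dt})^mN_T^{m/2}\leq\rho,\qquad\rho=k^{k/6}N_T^{3m/2}D_K^m .
\]
The first factor in (e) is at most $k^{4k/3+12}\leq k^{5k/3}$, and $1+\log\rho\leq3\rho^{1/3}$. Hence (e) gives
\[
h(\xi_i)\leq3k^{5k/3}N_T^m\rho^{4/3}=3k^{17k/9}N_T^{3m}D_K^{4m/3}\leq\mu .
\]
Next we apply (b) to $L$, with $|V|\leq t+dn\leq k$ and $N_V\leq n^dN_T$. This yields
\[
\log D_L\leq n^4\bigl(\log(D_KN_T)+5dk\log n\bigr)\leq k^4(D_KN_T+k^2)\leq\mu .
\]
Finally, $\gamma\leq k^kD_KN_T\leq\mu$.

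On multiplying out the $n$ linear factors of $G\circ A$, we deduce for every $A\in\GL(\bar K)$ that
\begin{equation}\label{eq:GA}
h(G\circ A)\leq n(h(A)+\mu+\log4)\leq n(h(A)+2\mu).
\end{equation}

\medskip\noindent\emph{Step 2: for $\tau\in\Gamma$, the matrix $A=M^{-1}\tau M$ has height at most $10\mu$.}
Since $F$ is defined over $K$, we have $G\circ A=F\circ\tau M=\tau G$. So $A$ sends the zeros $\infty,0,1$ of $\tau G$ to three distinct zeros of $G$. We represent these by vectors $y_1,y_2,y_3$, each of the form $(1,0)$ or $(\xi_i,1)$. Let $A_0$ be the matrix with columns $[y_3,y_2]y_1$ and $[y_1,y_3]y_2$. The sum of these columns is $[y_1,y_2]y_3$. Therefore $A_0$ and $A$ agree on $\infty,0,1$, and $A=\kappa A_0$ for a scalar $\kappa$. The entries of $A_0$ are trilinear in $y_1,y_2,y_3$, whence $h(A_0)\leq3\mu+\log2\leq4\mu$. The coefficient of $X^{n-1}Z$ in $G\circ A_0=\kappa^{-n}\tau G$ is $\kappa^{-n}$. So \eqref{eq:GA} gives $nh(\kappa)\leq6n\mu$, and $h(A)\leq10\mu$ follows.

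\medskip\noindent\emph{Step 3: descent.}
We may now apply Lemma \ref{lem:descent} with $\beta=10\mu$ and $e\leq n^4$. It gives $U\in\GL(\OT)$, upper triangular if $Z\mid F$, with $h(M^{-1}U)\leq160dn^4\mu$. As $F\circ U=G\circ(M^{-1}U)$, the proposition follows from \eqref{eq:GA}.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

The first assertion is Lemma \ref{lem:T}. Let $T$ be admissible; then $t\geq1$ because $2\in\OT^\times$. Put $n=2g+2$. We take $F$ from Lemma \ref{lem:model}, and $U$, $k$, $\mu$ from Proposition \ref{prop:forms}.

We first clear denominators. Let $\delta$ be the norm of the ideal of all $a\in\OK$ with $a\,F\circ U\in\OK[X,Z]$. Then $\delta$ lies in this ideal and $\log\delta\leq d\,h(F\circ U)$. Every prime factor of $\delta$ is the residue characteristic of a place of $T$, so $\delta\in\OT^\times$. The form $F_1=\delta^2F\circ U$ therefore has coefficients in $\OK$, defines $C$ and satisfies
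\[
\Delta(F_1)\in\OT^\times,\qquad h(F_1)\leq3d\,h(F\circ U).
\]

In case (i), $Z$ divides $F$ and $U$ is upper triangular, so $Z$ divides $F_1$. Write $F_1(X,1)=\sum_{j=0}^{n-1}a_jX^{n-1-j}$. As $a_0^2$ divides $\Delta(F_1)$, we have $a_0\in\OT^\times$. We take
\[
f(X)=a_0^{2g}F_1(X/a_0,1)=X^{n-1}+\sum_{j=1}^{n-1}a_ja_0^{j-1}X^{n-1-j}.
\]
This polynomial is monic of degree $2g+1$, and $h(f)\leq nh(F_1)$.

In case (ii) we take $f(X)=F_1(X,1)$. No form defining $C$ is divisible by $Z$, for otherwise the point above $\infty$ would be a $K$-rational Weierstrass point. Thus $f$ has degree $2g+2$.

In both cases $\mathcal W(f)$ is a Weierstrass model of $C$ over $\OK$. By \eqref{eq:disc} its discriminant lies in $\OT^\times$, and in particular $f$ is separable. Furthermore
\[
h(f)\leq3dn\,h(F\circ U)\leq483d^2n^6\mu\leq k^{2k+6}N_T^{3m}D_K^{4m/3}.
\]
Put $x=6md^2$. By \eqref{eq:m} we have $x=\nu$ in case (i) and $x=(2g+2)\nu$ in case (ii). From \eqref{eq:adm} we get $k\leq x\sigma$ and $N_T^{3m}\leq2^{k/2}N_S^{x/2}D_K^{x\lambda_S/4}$. Since $4m/3\leq x/4$ and $2^{k/2}k^{2k+6}\leq k^{4k}$, we conclude that $h(f)\leq\Omega(x)$. \qed

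\end{document}
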